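\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathrm K}
\newcommand{\Lin}{\mathrm L}
\newcommand{\Mat}{\mathrm M}
\newcommand{\cone}{\mathrm C}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKban}{\mathrm{KK}^{\mathrm{ban}}}
\newcommand{\kk}{\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\BanAlg}{\mathbf{BanAlg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
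\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$kk$-Theory for Banach Algebras:\\ A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the existence and the main properties of Paravicini's bivariant K-theory $\kk$. The category is obtained from the homotopy category of Banach algebras by a single calculus of fractions. Morita invariance of K-theory, previously derived from Lafforgue's theory $\KKban$, is deduced from the fact that $1-xy$ and $1-yx$ have the same class in $\K_1$. Degenerate Banach algebras need no separate treatment.

\medskip
\noindent{\it Mathematics subject classification:} Primary 19K35; Secondary 46M18, 46H99
\end{abstract}

\noindent Lafforgue's theory $\KKban$ \cite{Laf02} has explicit cycles, but it does not come with a product. Cuntz's theory $\mathrm{kk}$ \cite{Cun97,CMR07} has a product, but it is not designed to respect Morita equivalences of Banach algebras. In \cite{Par15}, Paravicini constructed a Morita invariant theory with a product that receives a map from $\KKban$. His main results can be collected as follows; the terminology is recalled in the text.

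\begin{main}
There are a triangulated category $\kk$ and a functor $\kk\colon\BanAlg\to\kk$ with the following properties.
\begin{enumerate}
\item The functor is homotopy invariant and Morita invariant. The suspension $\Sigma$ induces the inverse of the translation, and $\Sigma^2\cong\id$. Cone triangles are distinguished. Semi-split extensions give distinguished triangles, and hence long exact sequences in both variables.
\item Every homotopy invariant, Morita invariant, half-exact functor from $\BanAlg$ to an abelian or additive category factors uniquely through $\kk$, and natural transformations between such functors remain natural on $\kk$. Morita invariant triangulated homology functors correspond bijectively to exact functors on $\kk$.
\item K-theory factors through $\kk$. There is a natural isomorphism $\K_0(B)\cong\kk(\C,B)$ that takes an idempotent $e\in B$ to the class of $\lambda\mapsto\lambda e$.
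\item The functor $\kk$ extends uniquely to Morita morphisms. There is an additive natural transformation $\KKban(A,B)\to\kk(A,B)$ that agrees with this extension on homomorphisms and Morita morphisms, and respects the action of Morita morphisms in the second variable.
\item On separable C$^*$-algebras, the composite $\KK\to\KKban\to\kk$ respects the Kasparov product. It is the only functor on $\KK$ that extends $\kk$.
\end{enumerate}
\end{main}

The universal property in 2.\ determines the theory up to equivalence, so we are free to choose the model. The construction in \cite{Par15} passes through a Spanier--Whitehead category and two Verdier quotients. For 3.\ one also needs Morita invariance of K-theory. For non-degenerate algebras, this theorem of Lafforgue is proved in \cite{Par09} by letting a category of Morita morphisms act on $\KKban(\C,\cdot)\cong\K_0$, and recent applications such as \cite[Lemma 2.3]{GLW26} still rely on that theory. The general case is obtained in \cite{Par15} by a list of changes to \cite{Par09} and to the first chapter of \cite{Laf02}.

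Our proof is shorter for three reasons. First, we express Morita invariance through \emph{full subalgebras}. If $B$ is full in $A$, then $\K_1(B)\to\K_1(A)$ is onto by the identity $[1-xy]=[1-yx]$, and surjectivity alone, applied to the mapping cone, gives bijectivity. No bivariant theory enters. Second, homomorphisms, Morita cycles and $\KKban$-cycles are treated as instances of one kind of quasi-homomorphism, so that their compatibilities all come from one naturality lemma. Third, we invert at once all homomorphisms that are inverted by every functor as in 2. Bott periodicity then makes $\Sigma$ invertible, and there is nothing to stabilise. The objects of $\kk$ are just the Banach algebras, and 2.\ holds almost by definition.

The first step appears to be new. Its ingredients are Jacobson's lemma and a Banach version of the full hereditary subalgebras of \cite{Bro77}; for C$^*$-algebras there is a different direct proof in \cite{Exe93}. Fractions over a homotopy category go back to \cite{Bro73}, and Higson \cite{Hig90} introduced categories of fractions to bivariant K-theory. Closest to our third step is Uuye's article \cite{Uuy13}, where weak equivalences are tested against all homology theories on a Spanier--Whitehead category. See \cite{Bun23,ERC24,DM26} for related localisations of C$^*$-algebras, discrete algebras and bornological algebras. Other borrowed arguments are attributed where they occur.

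From \cite{Laf02,Par09,Par15} we take definitions, but we do not appeal to any of their results. We use the standard properties of K-theory for Banach algebras \cite[\S\S5, 8, 9]{Bla98}, two classical facts on Kasparov's theory stated in Subsection~\ref{sub:Kasparov}, and the calculus of fractions stated in Subsection~\ref{sub:fractions}. The axioms of a triangulated category are checked directly.

\section*{Notation}

$\BanAlg$ is the category of complex Banach algebras and continuous homomorphisms. In order to localise it, we regard it as a small category in a larger universe, in which all target categories are taken. We write $\tilde A$ for the unitalisation and $\otimes$ for the completed projective tensor product. For subspaces $X,Y$ of a Banach algebra, $XY$ is the \emph{closed} span of the products, and $A^k$ is defined accordingly. We never assume $A^2=A$.

Let $A[0,1]$ be the algebra of continuous paths in $A$. The ideal $\cone A$ consists of the paths vanishing at $1$, and $\Sigma A$ of those vanishing at both ends. We omit $A$ if $A=\C$. Homotopy is denoted by $\simeq$, concatenation of paths by $\bullet$ and reversal by $\tau$. The \emph{cone triangle} of $\varphi\colon A\to B$ is
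\[
\Sigma B\xrightarrow{\ \iota_\varphi\ }\cone_\varphi\xrightarrow{\ \epsilon_\varphi\ }A\xrightarrow{\ \varphi\ }B,
\qquad \cone_\varphi=\{(a,\beta)\in A\times\cone B:\beta(0)=\varphi(a)\}.
\]
An extension $I\rightarrowtail D\overset{\pi}{\twoheadrightarrow}A$ is \emph{semi-split} if $\pi$ has a bounded linear section, and \emph{split} if the section can be taken to be a homomorphism. We put $\kappa_\pi\colon I\to\cone_\pi$, $x\mapsto(x,0)$.

A \emph{$B$-pair} $E$ consists of a left Banach $B$-module $E^<$, a right Banach $B$-module $E^>$ and a bounded $B$-bilinear bracket $E^<\times E^>\to B$. An element of $\Lin(E)$ is a pair of bounded module maps on $E^<$ and $E^>$ that are adjoint for the bracket. The rank-one operators $|e^>\rangle\langle e^<|$ span a dense subspace of the closed ideal $\K(E)$ of \emph{compact} operators. Matrix multiplication makes
\[
\Lambda(E)=\mat{\Lin(E)}{E^>}{E^<}{B}
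\]
a Banach algebra, in which $E^>E^<=\K(E)$. Norms matter only up to equivalence.

\section{Morita equivalences and full subalgebras}

\subsection{Morita invariant functors}

Following \cite{Par15}, a \emph{Morita equivalence} between $A$ and $B$ is given by a Banach algebra of block matrices $L=\smat AXYB$, its \emph{linking algebra}, such that $A^k\subseteq XY$ and $B^k\subseteq YX$ for some $k$. A functor on $\BanAlg$ is \emph{Morita invariant} if it inverts $B\to L$ for every such $L$. By symmetry it then inverts $A\to L$.

\begin{definition}
A closed subalgebra $B$ of $A$ is \emph{full} if $BAB\subseteq B$ and $A^m\subseteq AB^2A$ for some $m$.
\end{definition}

For instance, $A^k$ is full in $A$, with $m=2k+2$.

\begin{lemma}\label{lem:full}
\begin{enumerate}
\item If $L=\smat AXYB$ is a Banach algebra of block matrices with $A^k\subseteq XY$, then $B$ is full in $L$.
\item If $B$ is full in $A$, then for each $k$ the closed ideal generated by $B^k$ contains a power of $A$.
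\item If $B$ is full in $A$, then $\Sigma B$ is full in $\Sigma A$, and $\cone B$ is full in the mapping cone $Z=\{\alpha\in\cone A:\alpha(0)\in B\}$ of the inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
1. $L$ is an ideal in $L^+=\smat{\tilde A}XY{\tilde B}$, and $B=pLp$ for $p=\smat0001$. So $BLB\subseteq B$. The ideal $N=\smat{XY}XYB$ satisfies $L^k\subseteq N\subseteq L^+pL^+$. Hence
\[
L^{7k}\subseteq LNLNLNL\subseteq LpLpLpL=LB^2L.
\]

2. From $BAB\subseteq B$ we get $B^jAB^2\subseteq B^{j+1}$. By induction, $A^{mk}\subseteq(AB^2A)^k\subseteq AB^{k+1}A$.

3. The first condition in the definition can be checked pointwise. For closed subspaces $X,Y$ of $A$ we have $(\Sigma X)(\Sigma Y)=\Sigma(XY)$, by density of elementary tensors. This settles the claim on $\Sigma B$. It also shows that the ideal $Z(\cone B)^2Z$ contains $(\Sigma A)^m$, and clearly it contains $(\cone B)^4$. As $Z$ is the sum of $\cone B$ and the ideal $\Sigma A$, it contains $Z^{4m}$.
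\end{proof}

\begin{proposition}\label{prop:full}
A homotopy invariant functor is Morita invariant if and only if it inverts the inclusion of every full subalgebra.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:full}.1. Conversely, if $B$ is full in $A$, then
\[
L=\mat{A}{\tilde AB}{B\tilde A}{B}\subseteq\Mat_2(A)
\]
is a linking algebra containing $\Mat_2(B)$. A rotation in $\Mat_2(B)$ connects the composite $B\to A\to L$ to the inclusion of the lower corner. A Morita invariant functor inverts both corner inclusions, so it inverts $B\to A$.
\end{proof}

\subsection{Morita invariance of K-theory}

\begin{theorem}\label{thm:K}
If $B$ is full in $A$, then $\K_*(B)\to\K_*(A)$ is an isomorphism. In particular, K-theory is Morita invariant on all Banach algebras.
\end{theorem}
\begin{proof}
We first show that $\K_1(B)\to\K_1(A)$ is onto. Represent a class by an invertible $1-a$ with $a\in\Mat_n(A)$, and choose $m$ with $A^m\subseteq(AB)(BA)$. The entire function $(1-z)\exp\bigl(\sum_{j=1}^{m-1}z^j/j\bigr)$ is $1+O(z^m)$ at $0$, and exponentials are trivial in $\K_1$. So we may assume that $a\in\Mat_n(A^m)$. A small perturbation does not change the class either. Since a sum of matrix products is a single product of larger matrices, we may thus assume $a=xy$, with rectangular matrices $x$ over $AB$ and $y$ over $BA$.

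Now $1-yx$ has the inverse $1+y(1-xy)^{-1}x$. Both differ from $1$ by a matrix over $B$, so $1-yx$ defines a class in $\K_1(B)$. Its image is $[1-xy]$, because
\[
\mat1x01\mat{1-xy}001\mat10y1=\mat1xy1=\mat10y1\mat100{1-yx}\mat1x01
\]
and the triangular factors are connected to $1$.

By Lemma~\ref{lem:full}.3 we can apply this to $\cone B\subseteq Z$ and to $\Sigma\cone B\subseteq\Sigma Z$. Both subalgebras are contractible, so $\K_1(Z)=0$ and $\K_0(Z)\cong\K_1(\Sigma Z)=0$. The exact sequence of the mapping cone gives the result.
\end{proof}

\section{Exactness for functors on $\BanAlg$}

\subsection{Half-exactness}

A functor $h$ to an abelian category is \emph{half-exact} if $h(I)\to h(D)\to h(A)$ is exact for every semi-split extension. A functor $\F$ to a category that is only regarded as additive is called half-exact if all $\Hom(X,\F(\cdot))$ and $\Hom(\F(\cdot),X)$ are. It is \emph{split-exact} if every split extension induces an isomorphism $\F(I)\oplus\F(A)\to\F(D)$. A split-exact functor preserves finite products. In particular, the diagonal $\Delta$ and the two inclusions $i_1,i_2\colon A\to A\times A$ satisfy
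\begin{equation}\label{eq:diag}
\F(\Delta)=\F(i_1)+\F(i_2).
\end{equation}

For any $\varphi\colon A\to B$, the map $\epsilon=\epsilon_\varphi$ is a semi-split surjection with kernel $\Sigma B$. Its mapping cone consists of the pairs $(\alpha,\beta)\in\cone A\times\cone B$ with $\varphi\alpha(0)=\beta(0)$. Define $c\colon\cone_\epsilon\to\Sigma B$ by $c(\alpha,\beta)=\tau(\varphi\alpha)\bullet\beta$. Then
\begin{equation}\label{eq:rot}
c\,\kappa_\epsilon\simeq\id,\qquad c\,\iota_\epsilon\simeq\Sigma\varphi\circ\tau,\qquad\epsilon_\epsilon\,\kappa_\epsilon=\iota_\varphi .
\end{equation}
The next lemma is classical, {\it cf.}~\cite{Sch84,Cun84}.

\begin{lemma}\label{lem:exact}
Let $h$ be a homotopy invariant half-exact functor to an abelian category.
\begin{enumerate}
\item $h(\kappa_\pi)$ is invertible for every semi-split extension $I\rightarrowtail D\overset{\pi}{\twoheadrightarrow}A$.
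\item For every $\varphi\colon A\to B$, the sequence $h(\Sigma A)\to h(\Sigma B)\to h(\cone_\varphi)\to h(A)\to h(B)$ is exact.
\item Every semi-split extension has a natural exact sequence $h(\Sigma D)\to h(\Sigma A)\to h(I)\to h(D)\to h(A)$. In particular, $h$ is split-exact.
\end{enumerate}
\end{lemma}
\begin{proof}
The zero extension shows $h(0)=0$, so $h$ vanishes on contractible algebras.

1. The semi-split extension $I\rightarrowtail\cone_\pi\twoheadrightarrow\cone A$ shows that $h(\kappa_\pi)$ is epic. Let $Q=\{\delta\in D[0,1]:\delta(1)\in I\}$. Then $\kappa_\pi$ is the homotopy equivalence $I\to Q$ followed by $Q\to\cone_\pi$, $\delta\mapsto(\delta(0),\pi\delta)$. The second map has the contractible kernel $\{\delta\in I[0,1]:\delta(0)=0\}$. It has the linear section $(d,\alpha)\mapsto d+s(\alpha(\cdot)-\alpha(0))$, where $s$ is a section of $\pi$. So $h(\kappa_\pi)$ is monic.

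2. The cylinder $\{(a,\beta)\in A\times B[0,1]:\beta(0)=\varphi(a)\}$ is homotopy equivalent to $A$, and $\ev_1$ makes it a semi-split extension of $B$ by $\cone_\varphi$. This gives exactness at $h(A)$. Exactness at $h(\cone_\varphi)$ is half-exactness. Exactness at $h(\Sigma B)$ follows from \eqref{eq:rot} and the extension $\Sigma A\rightarrowtail\cone_\epsilon\twoheadrightarrow\cone_\varphi$, since $h(c)=h(\kappa_\epsilon)^{-1}$ by 1.

3. Apply 1.\ and 2.\ to $\pi$. If the extension splits, then $h(\Sigma\pi)$ is epic, so $h(I)\to h(D)$ is monic.
\end{proof}

\subsection{Quasi-homomorphisms}

From here to the end of Subsection~\ref{sub:Kasparov}, $\F$ is a homotopy invariant, Morita invariant, split-exact functor to an additive category. We use Cuntz's quasi-homomorphisms \cite{Cun87}, with a full subalgebra added to the data.

\begin{definition}
A \emph{quasi-homomorphism} $q=(\varphi_\pm\colon A\rightrightarrows D\vartriangleright I\supseteq B)$ from $A$ to $B$ consists of two homomorphisms $\varphi_\pm\colon A\to D$ that agree modulo a closed ideal $I$, and a full subalgebra $B$ of $I$.
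\end{definition}

The algebra $P=\{(d,a)\in D\times A:d-\varphi_-(a)\in I\}$ is an extension of $A$ by $I$ with two sections $s_\pm=(\varphi_\pm,\id)$. So $\F(s_+)-\F(s_-)$ factors through a unique morphism $\F(\varphi_\pm)\colon\F(A)\to\F(I)$. Using Proposition~\ref{prop:full}, put
\[
\F(q)=\F(B\hookrightarrow I)^{-1}\circ\F(\varphi_\pm)\colon\ \F(A)\to\F(B).
\]
If $\varphi_-=0$, then $P=I\times A$ and $\F(\varphi_\pm)=\F(\varphi_+\colon A\to I)$.

\begin{lemma}\label{lem:nat}
Let $q,q'$ be quasi-homomorphisms, and let $\chi\colon A\to A'$ and $\theta\colon D\to D'$ be homomorphisms with $\theta\varphi_\pm=\varphi'_\pm\chi$ and $\theta(I)\subseteq I'$. Then $\F(\theta|_I)\F(\varphi_\pm)=\F(\varphi'_\pm)\F(\chi)$. If also $\theta(B)\subseteq B'$, then $\F(\theta|_B)\F(q)=\F(q')\F(\chi)$.
\end{lemma}
\begin{proof}
The map $\theta\times\chi\colon P\to P'$ is a morphism of extensions that intertwines both sections.
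\end{proof}

\section{Relation to $\KK$-theory and Bott periodicity}

\subsection{Cycles give morphisms}

\begin{definition}
Let $E$ be a $B$-pair and $\varphi_\pm\colon A\to\Lin(E)$ homomorphisms. Let $R$ be the closed algebra generated by $\K(E)$ and $\varphi_\pm(A)$. Let $J$ be the closed ideal of $R$ generated by $\K(E)$ and all $\varphi_+(a)-\varphi_-(a)$. We call $q=(E,\varphi_+,\varphi_-)$ a \emph{quasi-cycle} from $A$ to $B$ if a power of $J$ lies in $\K(E)$.
\end{definition}

By Lemma~\ref{lem:full}.1, a quasi-cycle gives a quasi-homomorphism with
\[
D=\mat R{E^>}{E^<}B,\qquad I=\mat J{E^>}{E^<}B,
\]
so $\F(q)$ is defined. A \emph{Morita cycle} from $A$ to $B$ is a $B$-pair $G$ with a homomorphism $\varphi\colon A\to\Lin(G)$ such that $\varphi(A^k)\subseteq\K(G)$ for some $k$. This is the same as a quasi-cycle $(G,\varphi,0)$, and
\begin{equation}\label{eq:Morita}
\F(G)=\F(B\hookrightarrow I)^{-1}\circ\F(\varphi\colon A\to I).
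\end{equation}
A homomorphism $A\to B$ is regarded as a Morita cycle on the pair $(B,B)$.

Quasi-cycles can be pulled back along $\chi\colon A'\to A$, pushed forward along $\psi\colon B\to B'$ by $\psi_*E=E\otimes_{\tilde B}\tilde B'$, and added. A \emph{homotopy} is a quasi-cycle from $A$ to $B[0,1]$ with a compatible unital action of $\C[0,1]$ on $E$, for which the bracket and all operators involved are linear. Its fibre $q_t$ lives on $E/I_tE$, where $I_t\subseteq\C[0,1]$ is the kernel of $\ev_t$.

\begin{lemma}\label{lem:ops}
We have
\[
\F(\chi^*q)=\F(q)\F(\chi),\qquad\F(\psi_*q)=\F(\psi)\F(q),\qquad\F(q_1\oplus q_2)=\F(q_1)+\F(q_2),
\]
and $\F(q_t)$ is independent of $t$ for a homotopy $q$. The cycle of a homomorphism $\varphi$ is sent to $\F(\varphi)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:nat} to the blockwise homomorphism $\theta$ given by
\begin{itemize}
\item the identity of $\Lambda(E)$, for the pull-back;
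\item $S\mapsto S\otimes1$, $e^>\mapsto e^>\otimes1$, $e^<\mapsto1\otimes e^<$ and $\psi$, for the push-forward;
\item the quotient maps and $\ev_t$, for the fibre;
\item the inclusion $\Lambda(E)\to\Lambda(E\oplus E')$, where $A$ acts by zero on $E'$.
\end{itemize}
Each $\theta$ takes rank-one operators to rank-one operators and intertwines the actions, so it respects $D$, $I$ and $B$. We obtain the first two formulas and $\F(q_t)=\F(\ev_t)\F(q)$, and we see that a summand with zero action can be ignored.

For sums, let $A\times A$ act on $E_1\oplus E_2$ componentwise. The pull-back along $\Delta$ is $q_1\oplus q_2$, and the pull-back along $i_j$ is $q_j$ plus a summand with zero action. Now use \eqref{eq:diag}.

The cycle of $\varphi$ is a pull-back of the cycle of $\id_B$. For the latter, the two maps $B\to I$ in \eqref{eq:Morita} are the corner inclusions $B\to\Mat_2(B)$ followed by the blockwise homomorphism $\Mat_2(B)\to I$. So they are homotopic.
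\end{proof}

\begin{proposition}\label{prop:prod}
Let $q$ be a quasi-cycle from $A$ to $B$ and $G$ a Morita cycle from $B$ to $B'$. Then $q\otimes G=(E\otimes_BG,\varphi_+\otimes1,\varphi_-\otimes1)$ is a quasi-cycle, and $\F(q\otimes G)=\F(G)\F(q)$.
\end{proposition}
\begin{proof}
Let $H=(E\otimes_BG)\oplus G$. There is a homomorphism $\rho\colon\Lambda(E)\to\Lin(H)$, given on $H^>$ by
\[
\rho\mat S{e^>}{e^<}b\begin{pmatrix}x\otimes g\\g'\end{pmatrix}
=\begin{pmatrix}Sx\otimes g+e^>\otimes g'\\ \langle e^<,x\rangle g+bg'\end{pmatrix}
\]
and by the mirror image formula on $H^<$. A power of $B$ acts by compact operators, hence so does a power of $I$, by Lemma~\ref{lem:full}.2. Therefore $B'$ is full in the ideal $I'$ of $D'$, where
\[
D'=\mat{\overline{\rho(D)+\K(H)}}{H^>}{H^<}{B'},\qquad I'=\mat{\overline{\rho(I)+\K(H)}}{H^>}{H^<}{B'} .
\]
The inclusions of the two summands of $H$ map the algebras $D\vartriangleright I$ attached to $q\otimes G$ and to $G$ into $D'\vartriangleright I'$. As $\K(H)$ compresses to $\K(E\otimes_BG)$, it follows that $q\otimes G$ is a quasi-cycle. Let $j\colon B'\to I'$ be the inclusion, and regard $\rho$ as a map $D\to D'$. Three applications of Lemma~\ref{lem:nat} give
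\[
\F(j)\F(q\otimes G)=\F(\rho\varphi_\pm)=\F(\rho|_I)\F(\varphi_\pm)=\F(\rho|_B)\F(q)=\F(j)\F(G)\F(q)
\]
as morphisms to $\F(I')$. Finally, $\F(j)$ is invertible.
\end{proof}

\emph{Morita morphisms} are homotopy classes of Morita cycles, composed by the tensor product.

\begin{corollary}\label{cor:Morita}
The assignment $G\mapsto\F(G)$ is the unique extension of $\F$ to a functor on Morita morphisms.
\end{corollary}
\begin{proof}
Only uniqueness remains. Formula \eqref{eq:Morita} is forced once we know that $G\otimes_BI$ is homotopic to the cycle of $\varphi\colon A\to I$. As in \cite{Par09}, we use a mapping cylinder. Multiplication in $I$ gives a bracket-preserving map of pairs $\mu\colon G\otimes_BI\to(I,I)$. Let $Z$ consist, on both sides, of the $(x,\gamma)$ with $x\in G\otimes_BI$, $\gamma\in I[0,1]$ and $\gamma(0)=\mu(x)$. With the product of paths as bracket, this is an $I[0,1]$-pair whose fibres at $0$ and $1$ are $G\otimes_BI$ and $(I,I)$. The algebra $J$, and hence $A$, acts on it by $S(x,\gamma)=((S\otimes1)x,S\gamma)$.

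An element $g^>bb'g^<$ of $J$ acts as the rank-one operator given by $g^>\otimes b$ and $b'\otimes g^<$, each paired with a constant path. So $\K(G)^3$, and with it a power of $A$, acts by compact operators. Thus $Z$ is the required homotopy.
\end{proof}

A \emph{$\KKban$-cycle} from $A$ to $B$ is a graded $B$-pair $E=E_0\oplus E_1$ with an even action $\alpha$ of $A$ and an odd $T\in\Lin(E)$ such that, for some $k$, the operators $[\alpha(a),T]$ and $\alpha(a)(T^2-1)$ are compact for all $a\in A^k$. Pull-backs, push-forwards, sums and homotopies are defined as above, and $\KKban(A,B)$ consists of the homotopy classes. Morita cycles are the cycles with $E_1=0$. They act in the second variable by $(E,T)\otimes G=(E\otimes_BG,T\otimes1)$.

\begin{theorem}\label{thm:KKban}
There is an additive natural transformation $\overline\F\colon\KKban(A,B)\to\Hom(\F(A),\F(B))$ such that $\overline\F(G)=\F(G)$ and $\overline\F((E,T)\otimes G)=\F(G)\overline\F(E,T)$ for Morita cycles $G$.
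\end{theorem}
\begin{proof}
Write $\alpha=\alpha_0+\alpha_1$ according to the grading, and $T=f+g$ with $f\colon E_0\to E_1$ and $g\colon E_1\to E_0$. Since $f^2=g^2=0$, the operator
\[
U=(1+f)(1-g)(1+f)
\]
is invertible. (This is Whitehead's matrix. It replaces the doubling of $E$ used in \cite{Laf02,Par15}.) For $a\in A^k$, computing modulo $\K(E)$ gives
\[
U\alpha_0(a)=(1+f)(1-gf+f)\alpha_0(a)\equiv f\alpha_0(a)\equiv\alpha_1(a)f\equiv\alpha_1(a)(1-fg+f)(1+f)=\alpha_1(a)U .
\]
So $q=(E,U\alpha_0U^{-1},\alpha_1)$ is a quasi-cycle from $A^k$ to $B$. Put
\[
\overline\F(E,T)=\F(q)\circ\F(A^k\hookrightarrow A)^{-1}.
\]
This does not depend on $k$, by the formula for pull-backs. The passage from $(E,T)$ to $q$ commutes with pull-backs, push-forwards, sums, fibres and tensor products, and $U=1$ for Morita cycles. So all claims follow from Lemma~\ref{lem:ops} and Proposition~\ref{prop:prod}. The latter also shows that the formula defining $\overline\F$ always makes sense for $(E,T)\otimes G$.
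\end{proof}

\subsection{Relation to Kasparov's $\KK$-theory}\label{sub:Kasparov}

We need two facts about the category $\KK$ of separable C$^*$-algebras.
\begin{itemize}
\item[(K1)] Every $x\in\KK(A,B)$ equals $[v]^{-1}[\varphi][w]^{-1}$ for $*$-homomorphisms $A\xleftarrow{w}A'\xrightarrow{\varphi}B'\xleftarrow{v}B$ of separable C$^*$-algebras such that $[w]$ and $[v]$ are invertible. This is Cuntz's picture of $\KK$ \cite{Cun87}, in which $A'=qA$ and $B'$ is the stabilisation of $B$.
\item[(K2)] $\C$ and $\Sigma^2$ are isomorphic in $\KK$ \cite{Kas81}.
\end{itemize}
A Hilbert module $E$ gives the pair $(\overline E,E)$, so Kasparov cycles are $\KKban$-cycles. The following argument is that of \cite[Proposition 1.6.10]{Laf02} and \cite{Par15}.

\begin{theorem}\label{thm:KK}
On Kasparov cycles, $\overline\F$ defines the unique functor on $\KK$ that extends $\F$. In particular, $\F$ inverts every $*$-homomorphism that is invertible in $\KK$.
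\end{theorem}
\begin{proof}
The formulas for $\theta$ in Lemma~\ref{lem:ops} apply equally to the push-forward of Hilbert modules. So $\overline\F$ is well defined on $\KK$, preserves identities, and satisfies $\overline\F(y[\varphi])=\overline\F(y)\F(\varphi)$ and $\overline\F([\varphi]y)=\F(\varphi)\overline\F(y)$. If $[w]$ is invertible, it follows that $\overline\F([w]^{-1})$ is inverse to $\F(w)$, and then that $\overline\F(y[w]^{-1})=\overline\F(y)\F(w)^{-1}$. For $x$ as in (K1) we get
\[
\overline\F(yx)=\overline\F(y)\,\F(v)^{-1}\F(\varphi)\F(w)^{-1}.
\]
Comparing with the case $y=1$ gives $\overline\F(yx)=\overline\F(y)\overline\F(x)$. Uniqueness follows from (K1).
\end{proof}

\subsection{Bott periodicity}

\begin{definition}
A \emph{test functor} is a homotopy invariant, Morita invariant, half-exact functor from $\BanAlg$ to an abelian category. A homomorphism is an \emph{equivalence} if every test functor inverts it.
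\end{definition}

Equivalences have the two-out-of-three property. They include homotopy equivalences, inclusions of full subalgebras, and the maps $\kappa_\pi$ of semi-split extensions.

The functors $\Sigma$ and $\cdot\otimes A$ preserve homotopy and semi-split extensions. They preserve linking algebras too, as one sees on elementary tensors after choosing $k\geq2$. So if $h$ is a test functor, then $h(\Sigma\,\cdot)$ and $h(\cdot\otimes A)$ are test functors. Consequently, $\Sigma$ and $\cdot\otimes A$ preserve equivalences. The idea of restricting $h(\cdot\otimes A)$ to C$^*$-algebras is attributed to Grensing in \cite{Par15}.

\begin{theorem}\label{thm:Bott}
$A$ and $\Sigma^2A$ are connected by a chain of equivalences that is natural in $A$.
\end{theorem}
\begin{proof}
By (K1) and (K2) there is a chain $\C\leftarrow A'\to B'\leftarrow\Sigma^2$ of $*$-homomorphisms that are invertible in $\KK$. By Theorem~\ref{thm:KK} they are equivalences. Tensoring with $A$ connects $A$ to $\Sigma^2\otimes A$.

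The semi-split extension $\Sigma\otimes A\rightarrowtail\cone\otimes A\twoheadrightarrow A$ maps to $\Sigma A\rightarrowtail\cone A\twoheadrightarrow A$. Both middle terms are contractible, so both connecting maps of Lemma~\ref{lem:exact}.3 are invertible. Hence $\Sigma\otimes A\to\Sigma A$ is an equivalence for every $A$. So are, therefore, $\Sigma\otimes\Sigma\otimes A\to\Sigma^2\otimes A$ and $\Sigma\otimes\Sigma\otimes A\to\Sigma\otimes\Sigma A\to\Sigma^2A$. Thus $\Sigma^2\otimes A\to\Sigma^2A$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:null}
Call an algebra \emph{negligible} if all test functors vanish on it. The mapping cone of an equivalence is negligible. A semi-split surjection $\pi$ with negligible kernel is an equivalence.
\end{corollary}
\begin{proof}
The first claim is Lemma~\ref{lem:exact}.2. For the second, Lemma~\ref{lem:exact}.3 for $h$ and $h(\Sigma\,\cdot)$ shows that $\Sigma\pi$ is an equivalence. Then so is $\Sigma^2\pi$, and so is $\pi$ by Theorem~\ref{thm:Bott}.
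\end{proof}

\section{A construction of $\kk$}

\subsection{Localisation of the homotopy category}\label{sub:fractions}

\begin{definition}
Let $\kk$ be the category obtained from the homotopy category of Banach algebras by inverting the equivalences. The canonical functor $\BanAlg\to\kk$ is also called $\kk$, and is usually suppressed.
\end{definition}

\begin{lemma}\label{lem:Ore}
Let $w\colon B'\to B$ be an equivalence.
\begin{enumerate}
\item For every $\varphi\colon A\to B$ there are an equivalence $v\colon A'\to A$ and $\varphi'\colon A'\to B'$ with $w\varphi'\simeq\varphi v$.
\item If $\varphi_0,\varphi_1\colon A\to B'$ satisfy $w\varphi_0\simeq w\varphi_1$, then $\varphi_0v\simeq\varphi_1v$ for some equivalence $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take the two projections of
\[
A'=P(w,\varphi)=\{(b',\beta,a)\in B'\times B[0,1]\times A:\ \beta(0)=w(b'),\ \beta(1)=\varphi(a)\}.
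\]
The projection to $A$ is semi-split with kernel $\cone_w$, so it is an equivalence by Corollary~\ref{cor:null}.

2. The map $\delta\colon B'\to P(w,w)$ given by constant paths is a section of an equivalence, hence an equivalence. A homotopy $H$ from $w\varphi_0$ to $w\varphi_1$ gives $\Phi=(\varphi_0,H,\varphi_1)\colon A\to P(w,w)$. By 1., $\delta\varphi'\simeq\Phi v$ for some $\varphi'$ and some equivalence $v$. Projecting gives $\varphi_0v\simeq\varphi'\simeq\varphi_1v$.
\end{proof}

For a class of morphisms that contains the identities and is closed under composition, these two conditions define a calculus of right fractions. By \cite[I.2, I.3]{GZ67}, the localisation functor then preserves finite products, and
\[
\kk(A,B)=\operatorname*{colim}_{w\colon A'\to A}\,[A',B],
\]
a filtered colimit of sets of homotopy classes, indexed by the equivalences $w$. Thus finitely many morphisms out of $A$ can be written as fractions $\varphi w^{-1}$ with a common denominator. Two homomorphisms agree in $\kk$ if and only if they become homotopic after precomposition with an equivalence. Note also that a transformation between functors on $\kk$ is natural as soon as it is natural for homomorphisms.

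\begin{proposition}\label{prop:add}
The category $\kk$ is additive, and $\Sigma$ induces an auto-equivalence with $\Sigma^2\cong\id$. The reversal $\tau\colon\Sigma B\to\Sigma B$ equals $-1$ in $\kk$.
\end{proposition}
\begin{proof}
Since $\Sigma$ preserves equivalences, it descends to $\kk$, and $\Sigma^2\cong\id$ by Theorem~\ref{thm:Bott}. Concatenation makes the double loop object $\Sigma^2B$ an abelian group object in the homotopy category, naturally in $B$. So every $B\cong\Sigma^2B$ is an abelian group object in $\kk$. Homomorphisms respect these structures, and hence so do fractions. The morphism sets are therefore abelian groups, and composition is bilinear. As finite products exist, $\kk$ is additive.

Concatenation $\Sigma B\oplus\Sigma B\to\Sigma B$ is the identity on each summand, so it is the addition. Since $\id\bullet\tau\simeq0$, we get $\tau=-1$.
\end{proof}

\subsection{Distinguished triangles}

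A triangle $(u'',u',u)\colon\Sigma X\to X''\to X'\to X$ in $\kk$ is \emph{distinguished} if it is isomorphic to a cone triangle. The following verification is the usual one for Puppe sequences.

\begin{theorem}\label{thm:tri}
With these triangles and the translation $\Sigma^{-1}$, the category $\kk$ is triangulated. For a semi-split extension $I\rightarrowtail D\overset{\pi}{\twoheadrightarrow}A$, the triangle $\Sigma A\to I\to D\to A$ with first map $\kappa_\pi^{-1}\iota_\pi$ is distinguished.
\end{theorem}
\begin{proof}
The last claim holds because $\kappa_\pi$ is an equivalence. Every morphism is isomorphic to a homomorphism, so it is the last map of a distinguished triangle. The mapping cone of an identity is contractible.

\emph{Rotation.} By \eqref{eq:rot}, the map $c=\kappa_\epsilon^{-1}$ identifies the cone triangle of $\epsilon=\epsilon_\varphi$ with $(-\Sigma\varphi,\iota_\varphi,\epsilon_\varphi)$. So if $(u'',u',u)$ is distinguished, then so is $(-\Sigma u,u'',u')$.

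The sequence $[Y,\cone_\varphi]\to[Y,A]\to[Y,B]$ is exact, because a lift to $\cone_\varphi$ is the same as a null-homotopy in $B$. Filtered colimits preserve exactness. Together with rotation, this shows that $\kk(Y,\cdot)$ takes a distinguished triangle to an exact sequence that continues indefinitely to the left. By the five lemma and Yoneda's lemma, a morphism of distinguished triangles that is invertible on $X'$ and $X$ is an isomorphism.

\emph{Morphism axiom.} Let $\varphi\colon A\to B$ and $\varphi'\colon A'\to B'$ be homomorphisms, and let $\varphi'x=y\varphi$ in $\kk$. Suppose first that $x,y$ are homomorphisms and that $H$ is a homotopy from $\varphi'x$ to $y\varphi$. Then
\[
z\colon\cone_\varphi\to\cone_{\varphi'},\qquad(a,\beta)\mapsto(x(a),H(a)\bullet y\beta)
\]
satisfies $\epsilon_{\varphi'}z=x\epsilon_\varphi$ and $z\iota_\varphi\simeq\iota_{\varphi'}\Sigma y$, as required.

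In general, write $y=y_1w^{-1}$, and then $x=x_1v^{-1}$ and $w^{-1}\varphi=\varphi_1v^{-1}$. The equations $\varphi v=w\varphi_1$ and $\varphi'x_1=y_1\varphi_1$ hold in $\kk$. After precomposing $v,x_1,\varphi_1$ with an equivalence, they hold up to homotopy. So the cone triangle of $\varphi_1$ maps to those of $\varphi$ and $\varphi'$. The first of these maps is an isomorphism, and its inverse followed by the second extends $(x,y)$. In particular, the distinguished triangle on a given morphism is unique up to isomorphism.

\emph{Inverse rotation.} If $(-\Sigma u,u'',u')$ is distinguished, two more rotations show that $(-\Sigma u'',-\Sigma u',-\Sigma u)$ is. Choose a distinguished triangle $(v'',v',u)$. Then $(-\Sigma v'',-\Sigma v',-\Sigma u)$ is distinguished as well, so the two suspended triangles are isomorphic by a map that is the identity on $\Sigma X'$ and $\Sigma X$. As $\Sigma$ is fully faithful, $(u'',u',u)\cong(v'',v',u)$.

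\emph{Octahedral axiom.} Given two composable morphisms, write the second as a fraction, absorb its denominator into the first, and write the result as a fraction. This reduces us to homomorphisms $A\xrightarrow{\varphi}B\xrightarrow{\psi}D$, and by uniqueness to cone triangles. Define
\[
u\colon\cone_\varphi\to\cone_{\psi\varphi},\ (a,\beta)\mapsto(a,\psi\beta),\qquad
v\colon\cone_{\psi\varphi}\to\cone_\psi,\ (a,\delta)\mapsto(\varphi(a),\delta).
\]
The four identities
\[
\epsilon_{\psi\varphi}u=\epsilon_\varphi,\qquad v\iota_{\psi\varphi}=\iota_\psi,\qquad\epsilon_\psi v=\varphi\epsilon_{\psi\varphi},\qquad u\iota_\varphi=\iota_{\psi\varphi}\Sigma\psi
\]
hold in $\BanAlg$. It remains to see that $(\iota_\varphi\Sigma\epsilon_\psi,u,v)$ is distinguished.

An element of $\cone_v$ amounts to $(a,\beta)\in\cone_\varphi$ together with a continuous $\Gamma\colon[0,1]^2\to D$ such that $\Gamma(s,0)=\psi\beta(s)$, and $\Gamma(s,t)=0$ if $s=1$ or $t=1$. Here $\epsilon_v(a,\beta,\Gamma)=(a,\Gamma(0,\cdot))$. The projection $r\colon\cone_v\to\cone_\varphi$ has the contractible kernel $\cone\Sigma D$, and $\Gamma(s,t)=\psi\beta(\max(s,t))$ defines a multiplicative section $\sigma$. So $r$ is an equivalence with inverse $\sigma$. Since $\epsilon_v\sigma=u$ and $r\iota_v=\iota_\varphi\Sigma\epsilon_\psi$, it identifies the cone triangle of $v$ with the triangle in question.
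\end{proof}

This proves part 1 of the Main Theorem. In particular, the functor $\kk$ is split-exact. So Corollary~\ref{cor:Morita} and Theorems~\ref{thm:KKban} and~\ref{thm:KK} apply to $\F=\kk$ and give parts 4 and 5.

\begin{remark}
The odd case, which is indicated in \cite{Par15}, works in the same way. For an ungraded cycle $(E,T)$ let $I=\smat{\K(E)}{E^>}{E^<}B$. The bounded linear map $s(a)=\frac12(1+T)\alpha(a)$ on $A^k$ is multiplicative modulo $I$. So $\{(d,a)\in\Lambda(E)\times A^k:d-s(a)\in I\}$ is a semi-split extension of $A^k$ by $I$, and its connecting morphism lies in $\kk(\Sigma A^k,I)\cong\kk(\Sigma A,B)$. The four maps $\theta$ of Lemma~\ref{lem:ops} induce morphisms of these extensions, and connecting morphisms are natural. The proof of that lemma therefore shows that this class is natural, homotopy invariant and additive.
\end{remark}

\subsection{The universal property}

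A \emph{triangulated homology functor} is a homotopy invariant half-exact functor $\F$ to a triangulated category, together with a natural isomorphism $\F\Sigma\cong\Sigma\F$, that takes cone triangles to distinguished triangles.

\begin{proof}[Proof of part 2 of the Main Theorem]
A test functor inverts equivalences by definition. If $\F$ is homotopy invariant, Morita invariant and half-exact with additive target, then each $\Hom(X,\F(\cdot))$ is a test functor. By Yoneda's lemma, $\F$ inverts equivalences and is split-exact. In both cases the functor factors uniquely through the localisation. The factorisation preserves finite products, so it is additive. Natural transformations remain natural because every morphism is a fraction.

If $\F$ is moreover a triangulated homology functor, then $\F\Sigma\cong\Sigma\F$ remains natural on $\kk$. The factorisation is exact because every distinguished triangle is isomorphic to a cone triangle. Conversely, by part 1, every exact functor on $\kk$ restricts to a Morita invariant triangulated homology functor.
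\end{proof}

\subsection{The groups $\kk(\C,B)$}

With Theorem~\ref{thm:K} at hand, we conclude by the Yoneda argument of \cite{CMR07,Par15}.

\begin{proof}[Proof of part 3 of the Main Theorem]
By Theorem~\ref{thm:K}, $\K_0$ and $\K_1$ are test functors, so they factor through $\kk$. Define $\beta_B\colon\kk(\C,B)\to\K_0(B)$ by $\beta_B(x)=x_*[1]$.

An idempotent $e\in\Mat_n(\tilde B)$ gives a homomorphism $\hat e\colon\C\to\Mat_n(\tilde B)$, and the corner inclusion $j_n\colon\tilde B\to\Mat_n(\tilde B)$ is an equivalence. The element $j_n^{-1}\hat e$ of $\kk(\C,\tilde B)$ is unchanged under homotopy and under $e\mapsto e\oplus0$, and it is additive by \eqref{eq:diag}. So we obtain a map $\K_0(\tilde B)\to\kk(\C,\tilde B)$, natural in $B$, and $\beta_{\tilde B}(j_n^{-1}\hat e)=[e]$. By split-exactness for $B\rightarrowtail\tilde B\twoheadrightarrow\C$, it restricts to a natural map $\alpha_B\colon\K_0(B)\to\kk(\C,B)$. We have $\beta_B\alpha_B=\id$, and $\alpha_B[e]=\hat e$ for idempotents $e\in B$.

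By part 2, $\alpha$ is natural on $\kk$. Hence $\alpha_B\beta_B(x)=\alpha_B(x_*[1])=x\circ\alpha_\C[1]=x$.
\end{proof}

\end{document}
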